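# On Treewidth and Stable Marriage: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Saurabh and Zehavi classified four NP-hard versions of Stable Marriage with respect to treewidth: the sex-equal and balanced versions, and the maximum and minimum size versions with ties. For the treewidth $\mathrm{tw}$ of the primal graph, all four are W[1]-hard, and $n^{O(\mathrm{tw})}$ time is optimal under ETH. For the treewidth of the rotation digraph, the first two are solvable in time $2^{\mathrm{tw}}n^{O(1)}$, and the base 2 is optimal under SETH. We give short, self-contained proofs of all of these results. A single polynomial-time reduction yields every lower bound for the sex-equal and balanced problems. It rests on the fact that, on Boolean vectors with a prescribed number of ones, raising all coefficients of a polynomial by the same amount only adds a constant. A second reduction handles both problems with ties, and one standard dynamic program gives all of the algorithms.

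## 1 Introduction

A two-sided market may have many stable matchings, and its participants care which one is chosen. One may ask for a matching that treats the two sides alike or, when preferences contain ties, for one that is as large or as small as possible. These requests lead to four NP-hard problems: Sex-Equal Stable Marriage (SESM), Balanced Stable Marriage (BSM), and maximum and minimum Stable Marriage with Ties (max-SMT and min-SMT). Section 2 defines them.

Gupta, Saurabh and Zehavi [12] determined the complexity of these problems with respect to the treewidth of the primal graph and of the rotation digraph. Their proofs use six reductions and a dynamic program that traces each man's rotations through a tree decomposition. We prove their theorems with two reductions and a textbook dynamic program. No result of [12] is used.

### 1.1 Related Work

The book [13] gives the general background. Our comparisons with [12] refer to its arXiv version.

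**Sex-Equality and Balance.** Kato [17] proved SESM NP-hard by a reduction from Partially Ordered Knapsack, and McDermid and Irving [19] extended the hardness to lists of length three. The hardness of BSM is due to Feder [8]. Irving and Leather [15] showed that every poset is a rotation poset. Cheng and Rosenbaum [6] studied such realizations under restricted preferences, and applied the algorithms of [12] to them. Our counter gadget is the vertex selector of [12] with the sexes exchanged. Padding with happy pairs and offsetting with one extra pair are also taken from [12].

**Maximum/Minimum Cardinality.** Both size problems are NP-hard [18]. Adil et al. [1] gave an XP algorithm for maximum size parameterized by treewidth. Bredereck et al. [4] proved that max-SMT is W[1]-hard even for treedepth and for the distance to disjoint paths. Our reduction for ties is a shortened form of the min-SMT reduction of [12], whose oppositely ordered leaders and edge selector we keep. Private last-choice partners, which let us treat both problems at once, are a standard device (compare [18]).

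**Weighted Closed Sets.** Viewing monomials with positive coefficients as profitable elements of a closed set goes back to Rhys, Balinski and Picard [21, 2, 20]. The classical reduction from Clique to Partially Ordered Knapsack (see [11]) does this with edges. Additive weights on rotations are due to Irving, Leather and Gusfield [16], and our algorithmic lemma is a form of nonserial dynamic programming [3].

### 1.2 Our Contribution

We give new proofs of the four theorems of [12]. Throughout, $n$ is the number of agents.

**Theorem 1.** *Parameterized by the treewidth $\mathrm{tw}$ of the primal graph, each of SESM, BSM, max-SMT and min-SMT is W[1]-hard. Assuming ETH, none of them has an $f(\mathrm{tw})\cdot n^{o(\mathrm{tw})}$-time algorithm, for any function $f$.*

**Theorem 2.** *For the same parameter, each of the four problems has an $n^{O(\mathrm{tw})}$-time algorithm.*

**Theorem 3.** *If $\mathrm{tw}$ is the treewidth of the rotation digraph, then SESM and BSM have $O(2^{\mathrm{tw}}n^4)$-time algorithms.*

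**Theorem 4.** *Let $\mathrm{tw}$ be the treewidth of the rotation digraph. Assuming SETH, for no $\epsilon>0$ does SESM or BSM have a $(2-\epsilon)^{\mathrm{tw}}n^{O(1)}$-time algorithm.*

The simplification brings two small gains. Theorem 3 has $n^4$ where [12] has $n^6$. Also, all of our instances have polynomial size, whereas the SESM and BSM instances of [12] are exponential in the parameter.

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$ and $[d]_0=\{0,\dots,d\}$. The appendix recalls ETH, SETH and tree decompositions.

### 2.1 Stable Marriage

An instance has a set $M$ of men and a set $W$ of women. Each agent $a$ ranks some agents of the other sex, acceptability is mutual, and $\mathrm{pos}_a(b)$ is the position of $b$ in the list of $a$. Ties are allowed in SMT and forbidden in SM. The *primal graph* joins the acceptable pairs. Such a pair *blocks* a matching if each of its members is unmatched or strictly prefers the other to the current partner. A matching with no blocking pair is *stable*.

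**Proposition 2.1 ([9, 10]).** *An SM instance has a stable matching, and all of its stable matchings match the same agents.*

### 2.2 SM and SMT: Optimization

For a matching $\mu$, let
$$\mathrm{sat}_M(\mu)=\sum_{(m,w)\in\mu}\mathrm{pos}_m(w),\qquad \mathrm{sat}_W(\mu)=\sum_{(m,w)\in\mu}\mathrm{pos}_w(m).$$
Both are at most $n^2$. Over the stable matchings of an SM instance, SESM asks for $\Delta=\min|\mathrm{sat}_M-\mathrm{sat}_W|$, and BSM asks for $\mathrm{Bal}=\min\max\{\mathrm{sat}_M,\mathrm{sat}_W\}$. The problems max-SMT and min-SMT ask for the largest and the smallest size of a stable matching of an SMT instance. In each case our algorithms recover an optimal matching by backtracking.

### 2.3 Rotation Digraph

Let $\mu$ be a stable matching of an SM instance. A *rotation* exposed in $\mu$ is a cyclic sequence of pairs $(m_i,w_i)\in\mu$ in which $w_{i+1}$ is the first woman after $w_i$ in the list of $m_i$ who is unmatched or prefers him to her partner. To *eliminate* it is to rematch every $m_i$ with $w_{i+1}$. This changes $\mu$ along one alternating cycle, on which the men lose and the women gain, and the result is stable. Let $R$ be the set of rotations and $\mu_M$ the man-optimal stable matching.

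**Proposition 2.2 ([15, 13]).** *Each stable matching $\mu$ arises from $\mu_M$ by eliminating a unique set $R(\mu)$ of rotations, each once. There is a partial order $\Pi$ on $R$ such that $\mu\mapsto R(\mu)$ is a bijection onto the downward closed sets of $\Pi$. We have $|R|\le n^2$. In time $O(n^2)$ one can compute $\mu_M$, $R$ and a digraph with $O(n^2)$ arcs whose transitive closure is $\Pi$.*

The *rotation digraph* is the Hasse diagram of $\Pi$, so a transitive reduction computes it in time $O(n^4)$. Its underlying undirected graph is denoted by $G_\Pi$.

## 3 Overview

**Lower Bounds without Ties.** We start from a system of constraints and write the number of satisfied constraints as a polynomial in the indicators of the events $x_i\ge a$. If all coefficients were positive, its value would be the weight of a closed set. One would take an element for each monomial, and allow it to be chosen only when all of its factors equal 1.

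To make the coefficients positive, we add the same large number to all of them, including those that are zero. Once $\sum_i x_i$ is prescribed, this changes the polynomial by a known constant. This step replaces the mirror gadgets, consistency gadgets, false selectors, exponential weights and sparsification used in [12].

One gadget, the counter, realizes both variables and monomials. We pad the lists so that the women gain exactly what the men lose, which makes SESM and BSM the same question. Few variables with a large domain give Theorem 1, and Boolean variables give Theorem 4.

**Lower Bounds with Ties.** We build one instance in which the aim is to leave many designated men unmatched. Last-choice partners turn this aim into either size objective.

**Algorithms.** Stability is a condition on the edges of the primal graph, and being closed is a condition on the edges of $G_\Pi$. In both cases $\mathrm{sat}_M$ and $\mathrm{sat}_W$ are additive over the vertices, so one dynamic program applies.

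## 4 Primal Graph: W[1]-Hardness

This section proves Theorem 1. A *constraint system* $\Phi$ has variables $x_1,\dots,x_k$ with domain $[D]_0$, where $D\ge1$ is given in unary, and $K$ constraints. Constraint $j$ has a scope $X_j\subseteq[k]$ and a nonempty table $T_j$ of assignments to that scope, called *rows*. A *solution* is a vector $x$ whose restriction to $X_j$ lies in $T_j$ for every $j$. The *arity* is $\max_j|X_j|$. We write $|x|=\sum_i x_i$.

**Proposition 4.1 ([5, 7]).** *Clique is W[1]-hard parameterized by the clique size $k$. Assuming ETH, it has no $f(k)N^{o(k)}$-time algorithm on $N$-vertex graphs, for any function $f$.*

Let $G$ be a graph on $[N]$ with at least one edge, in which we seek a clique of size $k-1\ge2$. Define $\Phi_G$ with $k$ variables and $D=kN$ by requiring, for all $i<i'<k$, that $\{x_i,x_{i'}\}$ be an edge. The variable $x_k$ is unconstrained, so it can always bring the sum up to $D$. Hence:

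**Observation 4.2.** *The system $\Phi_G$ has arity 2, and the following are equivalent: $G$ has a clique of size $k-1$; $\Phi_G$ has a solution; $\Phi_G$ has a solution with $|x|=D$.*

### 4.1 Sex-Equal and Balanced Stable Marriage

Fix a constant $r$. Given a system $\Phi$ of arity at most $r$ and an integer $B\in[kD]_0$, we build an SM instance $\mathrm{red}(\Phi,B)$.

#### 4.1.1 Reduction

**Weights.** Let $\mathcal F$ be the family of *all* subsets of $[k]\times[D]$ of size at most $r$, including the empty set. For an assignment $x$, let $Z(x)=\{(i,a)\in[k]\times[D]:a\le x_i\}$, a set of size $|x|$. Let $z_{i,a}$ be the indicator of $x_i\ge a$, so that $z_{i,0}=1$ and $z_{i,D+1}=0$. The number of constraints satisfied by $x$ is
$$\mathrm{val}(x)=\sum_{j=1}^K\ \sum_{t\in T_j}\ \prod_{i\in X_j}\bigl(z_{i,t_i}-z_{i,t_i+1}\bigr)=\sum_{S\in\mathcal F,\ S\subseteq Z(x)}\lambda_S .$$
Here the integers $\lambda_S$ are the coefficients obtained by expanding the products, so they are polynomially bounded. Put
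$$\Gamma=1+\max_S|\lambda_S|,\qquad \omega_S=\lambda_S+\Gamma,\qquad g(b)=\sum_{s=0}^r\binom bs .$$
Then $1\le\omega_S<2\Gamma$. Exactly $g(|x|)$ members of $\mathcal F$ lie in $Z(x)$, so
$$\sum_{S\in\mathcal F,\ S\subseteq Z(x)}\omega_S=\mathrm{val}(x)+\Gamma g(|x|).\tag{1}$$
Finally, put
$$L=2\Gamma|\mathcal F|+K+1,\qquad \omega_i=L\ \ (i\in[k]),\qquad \tau=LB+\Gamma g(B)+K .$$

Let $D_c=D$ for $c\in[k]$ and $D_c=1$ for $c\in\mathcal F$. A *state* $y$ gives a value $y_c\in[D_c]_0$ to every $c\in[k]\cup\mathcal F$. Its *weight* is $\omega(y)=\sum_c\omega_cy_c$. It is *closed* if $y_S=1$ implies $S\subseteq Z(y_1,\dots,y_k)$.

**Counters.** For each $c\in[k]\cup\mathcal F$, create men $m^c_0,\dots,m^c_{D_c}$ and women $h^c,w^c_1,\dots,w^c_{D_c}$. Their lists are as follows, best first, with nonexistent agents omitted:
$$m^c_a:\ w^c_a,\ h^c,\ w^c_{a+1}\qquad\qquad w^c_a:\ m^c_{a-1},\ m^c_a\qquad\qquad h^c:\ m^c_{D_c},\dots,m^c_1,m^c_0 .$$
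A state $y$ defines a perfect matching $\mu_y$, in which $m^c_a$ is matched to $w^c_{a+1}$ if $a<y_c$, to $h^c$ if $a=y_c$, and to $w^c_a$ if $a>y_c$. We write $\mu_0$ for the matching of the zero state.

**Links.** For each $S\in\mathcal F$ and each $i$ occurring in $S$, let $a$ be largest with $(i,a)\in S$. Insert $h^i$ into the list of $m^S_0$ between $h^S$ and $w^S_1$. Insert $m^S_0$ into the list of $h^i$ between $m^i_a$ and $m^i_{a-1}$. Agents inserted into the same gap are ordered arbitrarily. We call $(m^S_0,h^i)$ a *link with threshold $a$*.

**Happy Pairs.** To *pad* a list is to insert a new agent into it. This agent comes with a new private partner, the two rank each other first, and the inserted agent ranks the owner of the list second. The two are matched in every stable matching and never block. We include all such pairs in every $\mu_y$.

Let *step* $(c,a)$ be the raising of $y_c$ from $a-1$ to $a$. It replaces
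$$(m^c_{a-1},h^c),\ (m^c_a,w^c_a)\qquad\text{by}\qquad(m^c_{a-1},w^c_a),\ (m^c_a,h^c).$$
Both men move down their lists and both women move up. Let $Q$ be twice the number of agents before any padding. The step thus raises $\mathrm{sat}_M$ by some $u\in[Q]$ and lowers $\mathrm{sat}_W$ by some $u'\in[Q]$, where $u$ and $u'$ depend only on $(c,a)$. For each step, pad as follows:

- pad the list of $m^c_{a-1}$ exactly $Q\omega_c-u$ times, just before its last entry $w^c_a$;
- pad the list of $w^c_a$ exactly $Q\omega_c-u'$ times, just before its last entry $m^c_a$.

Among the original entries, only these two last ones move, and no other step involves the pair $(m^c_{a-1},w^c_a)$ or $(m^c_a,w^c_a)$. So every step $(c,a)$ now raises $\mathrm{sat}_M$ and lowers $\mathrm{sat}_W$ by exactly $Q\omega_c$.

**Offset.** Add a man and a woman who accept only each other, and include their pair in every $\mu_y$. Padding the front of her list raises $\mathrm{sat}_W(\mu_0)-\mathrm{sat}_M(\mu_0)$ by one, and padding the front of his list lowers it by one. Pad until this difference equals $2Q\tau$, and then put $\eta=\mathrm{sat}_M(\mu_0)+Q\tau$. Summing over the steps that lead from the zero state to $y$ gives
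$$\mathrm{sat}_M(\mu_y)=\eta+Q\bigl(\omega(y)-\tau\bigr),\qquad \mathrm{sat}_W(\mu_y)=\eta-Q\bigl(\omega(y)-\tau\bigr).\tag{2}$$

This completes the construction. Since $|\mathcal F|\le(kD+1)^r$ and all numbers are polynomially bounded, it takes polynomial time.

#### 4.1.2 Treewidth

**Lemma 4.3.** *The primal graph of $\mathrm{red}(\Phi,B)$ has treewidth at most $k+2$.*

*Proof.* Deleting $h^1,\dots,h^k$ removes all links. Each remaining component is a path or a 4-cycle, with pendant paths attached, and so has treewidth at most 2. Add the $k$ deleted vertices to every bag. ∎

#### 4.1.3 Correctness

**Lemma 4.4.** *The stable matchings of $\mathrm{red}(\Phi,B)$ are exactly the matchings $\mu_y$ with $y$ closed.*

*Proof.* The happy pairs and the offset pair belong to every stable matching, and their members never block, so we disregard them.

No pair inside a counter blocks $\mu_y$. Indeed, $m^c_a$ prefers $w^c_a$ to his partner only if $a\le y_c$, and then she has her first choice $m^c_{a-1}$. He prefers $h^c$ to his partner only if $a<y_c$, and then she prefers her partner $m^c_{y_c}$ to him. He never prefers $w^c_{a+1}$, who is last in his list.

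In a link $(m^S_0,h^i)$ with threshold $a$, the man prefers the woman to his partner exactly when $y_S=1$. The woman prefers the man exactly when $y_i<a$. Hence $\mu_y$ is stable if and only if $y$ is closed.

In particular $\mu_0$ is stable, so by Proposition 2.1 every stable matching $\mu$ is perfect. The women $h^S$ and $w^S_1$ accept only $m^S_0$ and $m^S_1$, so $\mu$ uses no link and matches each counter within itself. Without $h^c$, counter $c$ is the path $m^c_0,w^c_1,m^c_1,\dots,w^c_{D_c},m^c_{D_c}$. The partner of $h^c$ therefore determines the matching on the counter, and $\mu=\mu_y$ for some state $y$. ∎

**Lemma 4.5.** *$\Phi$ has a solution with $|x|=B$ if and only if some closed state has weight $\tau$.*

*Proof.* **Forward Direction.** Given such a solution $x$, set $y_i=x_i$, and set $y_S=1$ exactly when $S\subseteq Z(x)$. This state is closed, and by (1) its weight is $LB+K+\Gamma g(B)=\tau$.

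**Reverse Direction.** Let $y$ be closed and of weight $\tau$, and put $x=(y_1,\dots,y_k)$. Then
$$L|x|+\sum_S\omega_Sy_S=LB+\bigl(\Gamma g(B)+K\bigr).$$
On each side the second summand lies in $[0,L)$, because $\omega_S<2\Gamma$ and $g(B)\le|\mathcal F|$. Thus $|x|=B$ and the second summands are equal. As $y$ is closed and the weights are positive, (1) gives
$$\Gamma g(B)+K=\sum_S\omega_Sy_S\le\mathrm{val}(x)+\Gamma g(B).$$
So $x$ satisfies all $K$ constraints. ∎

By (2), the matching $\mu_y$ has $|\mathrm{sat}_M-\mathrm{sat}_W|=2Q|\omega(y)-\tau|$ and $\max\{\mathrm{sat}_M,\mathrm{sat}_W\}=\eta+Q|\omega(y)-\tau|$. Lemmata 4.4 and 4.5 now give the following.

**Corollary 4.6.** *The following are equivalent: $\Phi$ has a solution with $|x|=B$; $\mathrm{red}(\Phi,B)$ has $\Delta=0$; $\mathrm{red}(\Phi,B)$ has $\mathrm{Bal}\le\eta$.*

**Summary.** By Observation 4.2, Lemma 4.3 and Corollary 4.6, the map $G\mapsto\mathrm{red}(\Phi_G,D)$ is a polynomial-time reduction from Clique to both SESM and BSM with $\mathrm{tw}\le k+2$. An $f(\mathrm{tw})n^{o(\mathrm{tw})}$-time algorithm for either problem would solve Clique in time $f'(k)N^{o(k)}$. By Proposition 4.1, Theorem 1 holds for these two problems.

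### 4.2 max- and min-Stable Marriage with Ties

#### 4.2.1 Reduction

Given a system $\Phi$, we first build an SMT instance $J$, with men $M$ and women $W$. Rows of different tables are regarded as distinct, and parentheses denote ties.

**Value Selector.** For each $i\in[k]$, create two men $\ell^+_i$ and $\ell^-_i$, the *leaders*. For each $a\in[D]_0$, create a *value man* $v_{i,a}$ and women $u^+_{i,a},u^-_{i,a}$, with lists
$$v_{i,a}:\ (u^+_{i,a},\,u^-_{i,a})\qquad\qquad u^\pm_{i,a}:\ (v_{i,a},\,\ell^\pm_i).$$

**Row Selector.** For each constraint $j$, create a woman $\widehat w_j$. For each row $t\in T_j$, create a man $m_t$ and a woman $w_t$. The lists are
$$\widehat w_j:\ (\text{all }m_t,\ t\in T_j)\qquad m_t:\ \widehat w_j,\ w_t\qquad w_t:\ m_t,\ (\text{all }\ell^+_i,\ell^-_i,\ i\in X_j).$$

**Leaders.** The list of $\ell_i^\pm$ has one tie for each value $a$. It consists of $u^\pm_{i,a}$ and all $w_t$ whose row assigns $a$ to $x_i$. The man $\ell^+_i$ prefers smaller values, and $\ell^-_i$ prefers larger values.

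**Last Choices.** For a set $X$ of agents of $J$, obtain $J_X$ by appending to the list of each agent in $X$ a new, strictly last choice who accepts nobody else. Let $V$ be the set of value men. Our instance of min-SMT is $J_{M\setminus V}$, and our instance of max-SMT is $J_{W\cup V}$.

#### 4.2.2 Treewidth

**Lemma 4.7.** *The primal graph of $J_X$ has treewidth at most $2k+1$.*

*Proof.* Deleting the $2k$ leaders from $J$ leaves three-vertex paths and subdivided stars. The last choices are pendant vertices, so deleting the leaders from $J_X$ also leaves a forest. ∎

#### 4.2.3 Correctness

For a stable matching $\mu$ of $J$, let $\kappa(\mu)$ be the number of unmatched value men.

**Lemma 4.8.** *$J$ has a stable matching with $\kappa(\mu)\ge k$ if and only if $\Phi$ has a solution.*

*Proof.* **Forward Direction.** Let $x$ be a solution. Match $\ell^\pm_i$ to $u^\pm_{i,x_i}$. Match $v_{i,a}$ to $u^+_{i,a}$ if $a<x_i$, and to $u^-_{i,a}$ if $a>x_i$. For each $j$, match $\widehat w_j$ to $m_t$, where $t$ is the row of $T_j$ that agrees with $x$. Match every other $m_t$ to $w_t$. The $k$ men $v_{i,x_i}$ remain unmatched.

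Every matched woman has a first choice, so only an unmatched woman can block. There are three kinds.

- A woman $u^+_{i,a}$ with $a>x_i$. Here $v_{i,a}$ has a first choice, and $\ell^+_i$ prefers his partner to her.
- A woman $u^-_{i,a}$ with $a<x_i$. This case is symmetric.
- A woman $w_t$ whose row agrees with $x$. Here $m_t$ has his first choice, and every leader in her list ties her with his partner.

The matching is therefore stable.

**Reverse Direction.** Let $\mu$ be stable with $\kappa(\mu)\ge k$. If $v_{i,a}$ is unmatched, then stability forces $u^+_{i,a}$ and $u^-_{i,a}$ to be matched, necessarily to $\ell^+_i$ and $\ell^-_i$. For each $i$ this can happen for at most one $a$. So it happens for exactly one, which we call $x_i$.

Fix a constraint $j$. The woman $\widehat w_j$ is the unique first choice of the men in her list, so she is matched, say to $m_t$. All leaders are matched within their value selectors, so $w_t$ is unmatched. Let $i\in X_j$. Since $(\ell^+_i,w_t)$ does not block, $t_i\ge x_i$. Since $(\ell^-_i,w_t)$ does not block, $t_i\le x_i$. Hence $x$ agrees with the row $t$, and satisfies constraint $j$. ∎

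**Summary.** A stable matching of $J_X$ matches every agent of $X$, who would otherwise block with the new last choice. For pairs of $J$, having that last choice is the same as being unmatched. So the stable matchings of $J_X$ are exactly the stable matchings $\mu$ of $J$, each extended by giving the unmatched agents of $X$ their last choices. The extension has size
$$|M|-\kappa(\mu)\ \text{ in }J_{M\setminus V},\qquad\qquad |W|+\kappa(\mu)\ \text{ in }J_{W\cup V}.$$
By Lemma 4.8, the system $\Phi$ has a solution if and only if the minimum size in the first instance is at most $|M|-k$. The same holds if and only if the maximum size in the second is at least $|W|+k$. Take $\Phi=\Phi_G$. Observation 4.2, Lemma 4.7 and Proposition 4.1 complete the proof of Theorem 1. ∎

## 5 Primal Graph: XP Algorithms

All of our algorithms come from the following standard lemma. Suppose that each vertex $v$ of a graph has at most $d$ possible *labels*, and that label $\alpha$ of $v$ has integer weights $p_v(\alpha)$ and $q_v(\alpha)$. Suppose also that each edge has a table of allowed pairs of labels. A labeling is *feasible* if every edge receives an allowed pair. Its $p$-weight and $q$-weight are the sums over the vertices. For a vertex set $U$, let $P_U=\sum_{v\in U}\max_\alpha|p_v(\alpha)|$, and let $P$ be this sum over all vertices.

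**Lemma 5.1.** *Let the graph have $\nu$ vertices and be given with a tree decomposition of width $\mathrm{tw}$. In time $O(d^{\mathrm{tw}+1}(P+\nu)^2)$ one can compute, for every integer $s\in[-P,P]$, the least $q$-weight $\mathrm{opt}(s)$ of a feasible labeling of $p$-weight $s$, or $\infty$ if there is none.*

*Proof.* After contracting nested bags, the decomposition has at most $\nu$ nodes. Root it, and charge each vertex and each edge to one node whose bag contains it. Let $\beta(u)$ be the bag of node $u$, and let $\gamma(u)$ be the union of the bags in its subtree.

For a labeling $y$ of $\beta(u)$, consider the extensions of $y$ to $\gamma(u)$ that respect the edges charged to the subtree. Weigh only the vertices charged to the subtree. Let $F_u[y]$ be the array whose entry $s$ is the least $q$-weight of such an extension of $p$-weight $s$. For a child $u'$ of $u$, tabulate, for each labeling of $\beta(u)\cap\beta(u')$, the entrywise minimum of the arrays $F_{u'}[y']$ over all $y'$ extending it.

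We have $\gamma(u')\cap\beta(u)\subseteq\beta(u')$, and the sets $\gamma(u')\setminus\beta(u)$ are disjoint for distinct children. So, given $y$, the extensions into different children are independent. To obtain $F_u[y]$, start with the array for the vertices and edges charged to $u$ itself, which has at most one finite entry. Combine it with the tabulated array of each child by the convolution
$$(F*F')(s)=\min_{s_1+s_2=s}\bigl(F(s_1)+F'(s_2)\bigr).$$
The answer is the entrywise minimum of the arrays at the root.

Convolving arrays that weigh disjoint sets $U$ and $U'$ takes time $O((P_U+1)(P_{U'}+1))$. With one labeling per node there are fewer than $\nu$ convolutions, and any two vertices are brought together in at most one of them. They therefore cost $O(P^2+\nu P+\nu)$ in total. The edge checks, restrictions and minima cost $O(\nu^2+\nu P)$. Each node has at most $d^{\mathrm{tw}+1}$ labelings, which gives the bound. ∎

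*Proof of Theorem 2.* In the primal graph, label each agent by an acceptable partner or by "unmatched". An edge $\{m,w\}$ allows a pair of labels if $m$ names $w$ exactly when $w$ names $m$, and $(m,w)$ does not block. The feasible labelings are then the stable matchings.

- For SESM, choose the weights so that the $p$-weight is $\mathrm{sat}_M-\mathrm{sat}_W$.
- For max-SMT and min-SMT, let the $p$-weight count the matched men.
- For BSM, let the $p$-weight be $\mathrm{sat}_M$ and the $q$-weight be $\mathrm{sat}_W$.

In the first two cases take $q=0$, and read off the answer from the values $s$ with $\mathrm{opt}(s)<\infty$. In the last case $\mathrm{Bal}=\min_s\max\{s,\mathrm{opt}(s)\}$. Since $d,\nu\le n$ and $P\le n^2$, the running time is $O(n^{\mathrm{tw}+5})$. ∎

## 6 Rotation Digraph: FPT Algorithms

*Proof of Theorem 3.* A rotation $\rho$ specifies the old and new partners of all agents that it involves. Its elimination therefore raises $\mathrm{sat}_M$ by some $a_\rho>0$ and lowers $\mathrm{sat}_W$ by some $b_\rho>0$, regardless of the matching in which it is exposed. By Proposition 2.2,
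$$\mathrm{sat}_M(\mu)=\mathrm{sat}_M(\mu_M)+\sum_{\rho\in R(\mu)}a_\rho,\qquad \mathrm{sat}_W(\mu)=\mathrm{sat}_W(\mu_M)-\sum_{\rho\in R(\mu)}b_\rho .$$
Taking $R(\mu)=R$ shows that $\sum_\rho a_\rho$ and $\sum_\rho b_\rho$ are at most $n^2$.

Label each vertex of $G_\Pi$ by 0 or 1. For an arc from $\rho$ to its successor $\rho'$, forbid labeling $\rho$ by 0 and $\rho'$ by 1. The feasible labelings are the indicator vectors of the sets $R(\mu)$. Give label 0 zero weights.

For SESM, let $p_\rho(1)=a_\rho+b_\rho$ and $q=0$. Then $\Delta$ is the least value of $|\mathrm{sat}_M(\mu_M)-\mathrm{sat}_W(\mu_M)+s|$ over all $s$ with $\mathrm{opt}(s)<\infty$.

For BSM, let $p_\rho(1)=a_\rho$ and $q_\rho(1)=-b_\rho$. Then
$$\mathrm{Bal}=\min_s\max\{\mathrm{sat}_M(\mu_M)+s,\ \mathrm{sat}_W(\mu_M)+\mathrm{opt}(s)\}.$$

In both cases $d=2$, $\nu\le n^2$ and $P\le2n^2$, so Lemma 5.1 gives time $O(2^{\mathrm{tw}}n^4)$. ∎

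## 7 Rotation Digraph: Lower Bounds

Theorem 4 follows by applying the reduction of Section 4.1 to Boolean variables.

**Lemma 7.1.** *If $D=1$, then the graph $G_\Pi$ of $\mathrm{red}(\Phi,B)$ has treewidth at most $k$.*

*Proof.* Every counter is now a 4-cycle. By Lemma 4.4, two stable matchings $\mu_y$ and $\mu_{y'}$ differ exactly along the disjoint 4-cycles with $y_c\ne y'_c$. An elimination changes a matching along one cycle, to the detriment of the men. So each rotation is the step $(c,1)$ of some counter $c$, and we denote it by $\rho_c$. The matching $\mu_0$ gives every man in a counter his first choice, so it is man-optimal. Hence $R(\mu_y)=\{\rho_c:y_c=1\}$.

For $S\in\mathcal F$, the state that equals 1 exactly on $[k]\cup\{S\}$ is closed. Thus $\{\rho_1,\dots,\rho_k,\rho_S\}$ is downward closed in $\Pi$. It follows that the rotations $\rho_S$, for $S\in\mathcal F$, are pairwise incomparable, and therefore nonadjacent in $G_\Pi$. These sets, arranged along a path, are the bags of a tree decomposition of width $k$. ∎

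*Proof of Theorem 4.* Suppose that SESM or BSM is solvable in time $(2-\epsilon)^{\mathrm{tw}}n^{O(1)}$, where we may assume $0<\epsilon<1$. Fix $r$, and take an $r$-CNF formula on $k$ variables with no empty or repeated clause. It is a system $\Phi$ with $D=1$ and arity at most $r$, in which the table of a clause lists its satisfying assignments.

Run the algorithm on $\mathrm{red}(\Phi,B)$ for every $B\in[k]_0$. By Corollary 4.6, the answers decide whether the formula is satisfiable. Each instance has size polynomial in $k$, so by Lemma 7.1 the total time is $(2-\epsilon)^k k^{O(1)}=O((2-\epsilon/2)^k)$. The hidden constants depend on $r$, but $\epsilon$ does not. This contradicts SETH. ∎

## 8 Conclusion

Without ties, both lower bounds reduce to one question: does a poset made of $k$ chains and an antichain above them have a closed set of a given, polynomially bounded weight? Long chains give the bound for the primal graph, and chains of length one give the bound for the rotation digraph. By (2), the same instances are hard for any function of $(\mathrm{sat}_M,\mathrm{sat}_W)$ that, along lines of constant sum, is minimized only where the two are equal. The sum of their squares is one example.

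## Appendix: Parameterized Complexity and Treewidth

We follow [7] for W[1]-hardness and parameterized reductions. Let $k$ denote the number of variables of a formula. ETH states that, for some $\delta>0$, 3-CNF-SAT has no $O(2^{\delta k})$-time algorithm. SETH states that for every $\epsilon>0$ there is an $r$ such that $r$-CNF-SAT has no $O((2-\epsilon)^k)$-time algorithm [14]. With this form of ETH, the usual proof of Proposition 4.1 needs only large constant clique sizes, so $f$ need not be computable.

A *tree decomposition* of a graph assigns a set of vertices, called a *bag*, to each node of a tree. Every edge must lie in some bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The *width* is the largest bag size minus one, and the *treewidth* is the least possible width. As in [12], the algorithms receive a decomposition of width $\mathrm{tw}$ with the input. Our reductions construct decompositions of the stated widths explicitly, so the lower bounds hold under this convention as well.
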